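\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}

\title{Del Pezzo Varieties that are not Frobenius Split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the cubic hypersurfaces, and more generally the del Pezzo varieties, that fail to be Frobenius split. The dimension, the degree, the characteristic and the singularities are arbitrary. Apart from cones over curves, such varieties exist only in characteristics two, three and five. In each dimension and each degree at least three there are finitely many, and we give their equations. A cubic hypersurface of dimension at least two that is not a cone is Frobenius split if and only if one of its plane sections has a node. We also prove a finiteness theorem for smooth Fano hypersurfaces of higher degree.
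\end{abstract}

\maketitle

\section{Introduction}

The cubic surface is the best known of the del Pezzo varieties, the classical family of varieties whose curve sections have genus one. In prime characteristic most of them are Frobenius split, and the exceptions have been found one case at a time.

Hara showed that a smooth del Pezzo surface is Frobenius split in characteristic $p>5$ \cite[5.5]{Hara}. Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt proved that in characteristic two there are exactly five non-Frobenius split cubic surfaces other than cones \cite{cubics}. Their later classification of Frobenius forms covers cubics of every dimension, still in characteristic two \cite{extremal}; see also \cite{Cheng}. Kawakami and Tanaka extended Hara's bounds to surfaces with rational double points \cite{KT} and studied smooth del Pezzo varieties of higher dimension \cite{KT2}. Martin and Wagener classified the smooth non-Frobenius split surfaces of degree one \cite{MW}, after work of N.~Saito in degree two. Onuki \cite[\S5]{Onuki} treated the non-normal surfaces of Reid's classification \cite{Reid}.

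Here we give the complete classification, in all dimensions, degrees and characteristics, with no hypothesis on the singularities. A cone is Frobenius split exactly when its base is, and an integral curve of genus one fails to be Frobenius split exactly when it is supersingular or cuspidal. So consider a del Pezzo variety (Definition \ref{dP}) of dimension at least two that is not a cone. We show in Theorem \ref{main} that in degree $\delta\geq3$ the non-Frobenius split ones are the following:
\begin{enumerate}
\item in characteristic two, the cubics $x_1^2L_1+\dots+x_n^2L_n=0$, where the $L_i$ are linear forms;
\item in characteristic three, the cubic surface $x^2t+xy^2+z^3=0$;
\item in characteristic two, the threefold $xy+z^2=xa+yb+c^2=0$ in $\PP^5$, and its sections by the four hyperplanes $c=0$, $b=0$, $c=a$ and $b=z$;
\item in characteristic two, one non-normal surface $W_\delta$ for each $\delta\geq5$.
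\end{enumerate}
In degrees one and two there are five more families, all in characteristic at most five. Thus in odd characteristic a single cubic surface takes the place of the five surfaces of \cite{cubics}, and in characteristic at least seven only curves and cones over them fail to be Frobenius split. Several entries of the list are known examples, such as the surface in (2) and the section $b=z$ in (3) \cite{KN}. The content of the theorem is that the list is complete.

For cubics we also allow reducible and non-reduced hypersurfaces, and we obtain a geometric criterion (Theorem \ref{cubic}): a cubic of dimension at least two that is not a cone is Frobenius split if and only if some plane section has a \emph{node}. For smooth surfaces this is close to the criterion by triangles in \cite{cubics}. For singular surfaces triangles do not suffice; see Remark \ref{triangle}.

For hypersurfaces of degree $d>3$ there is no finite list, since already the cones over $d$ points of $\PP^1$ have moduli and are never Frobenius split. We do not classify these hypersurfaces. However, the uniqueness of the smooth non-Frobenius split cubic surface has an analog in every degree. That surface is a case of equality in a known numerical bound, and Theorem \ref{rigid} shows that \emph{every} case of equality allows only finitely many hypersurfaces. For example, there are finitely many non-Frobenius split smooth quartic threefolds in characteristic seven.

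Our arguments in degree at most three, and in degree four when $p=2$, are elementary. In the other cases we reduce normal varieties to the theorem of Kawakami and Tanaka on surfaces, and we study non-normal ones through the tangent spaces of their normalizations.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

\section{Definitions and Background}

A scheme $X$ over $k$ is {\bf Frobenius split} if $\mathcal O_X\to F_*\mathcal O_X$ splits, and a finitely generated $k$-algebra is {\bf $F$-pure} if its spectrum is Frobenius split. A projective variety is Frobenius split if and only if the section ring of an ample line bundle on it is $F$-pure \cite[1.1.14]{BK}. The same holds for an arbitrary hypersurface of positive dimension and its coordinate ring; see \cite[\S2]{cubics}.

In a positively graded polynomial ring $S$ over $k$, we write $\m$ for the ideal of the variables and $\m^{[p]}$ for the ideal of their $p$-th powers.

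\begin{theorem}[{\cite[1.12, 2.1, 3.4]{Fedder}}]\label{fedder}\
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For a homogeneous regular sequence $f_1,\dots,f_c$ in $\m$, the ring $S/\langle f_1,\dots,f_c\rangle$ is $F$-pure if and only if $(f_1\cdots f_c)^{p-1}\notin\m^{[p]}$.
\item Let $R$ be a positively graded Gorenstein $k$-algebra and $x$ a homogeneous regular element of positive degree. If $R/\langle x\rangle$ is $F$-pure, so is $R$.
\end{enumerate}
\end{theorem}

The condition $f^r\in\m^{[p]}$ is closed in the coefficients of $f$. It is also preserved when linear forms are substituted for the variables of degree one. We use both facts freely.

\begin{definition}\label{dP}
A {\bf del Pezzo variety} of dimension $N\geq1$ and degree $\delta$ is a polarized variety $X=\Proj R$, where $R$ is a graded domain of the following kind.
\begin{itemize}
\item If $\delta=1$, then $R$ is the quotient of $k[t_1,\dots,t_N,x,y]$ by a relation
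\[y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\]
where $t_j,x,y$ have degrees $1,2,3$ and $a_i$ is a form of degree $i$ in the $t_j$.
\item If $\delta=2$, then $R$ is the quotient of $k[t_0,\dots,t_N,w]$ by a relation $w^2+qw=g$, where $t_j,w$ have degrees $1,2$ and $q,g$ are forms of degrees $2,4$ in the $t_j$.
\item If $\delta\geq3$, then $R$ is Gorenstein, and is the coordinate ring of a variety of dimension $N$ and degree $\delta$ spanning $\PP^{N+\delta-2}$.
\end{itemize}
We call $X$ a {\bf cone} if $R\cong R'[t]$, where $t$ has degree one and $R'$ is again such a ring.
\end{definition}

These are the usual models of del Pezzo varieties \cite{Fujita,HW}, and $R$ is the section ring of the polarization. We do not assume that $X$ is normal. Since $R'[t]$ is $F$-pure if and only if $R'$ is, cones can be left out of the classification.

For $\delta\geq3$, the Hilbert series of $R$ is $(1+(\delta-2)z+z^2)/(1-z)^{N+1}$, and $\omega_X\cong\mathcal O_X(1-N)$. By Bertini's theorem, a general linear section of positive dimension is again a del Pezzo variety of degree $\delta$. By Theorem \ref{fedder}(2), if that section is Frobenius split then so is $X$.

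A del Pezzo curve is integral of arithmetic genus one, so it is abstractly a plane cubic. A {\bf node} of a plane curve is a point where the lowest term of the local equation is a product of two independent linear forms.

\begin{lemma}\label{curves}
A smooth plane cubic is Frobenius split if and only if it is ordinary. A singular plane cubic, integral or not, is Frobenius split if and only if it has a node.
\end{lemma}

\begin{proof}
The question is whether $(txy)^{p-1}$ appears in $f(t,x,y)^{p-1}$. For the smooth case see \cite[IV 4.21]{Hartshorne}. Otherwise put a singular point at $x=y=0$. If it is a node, then $f=txy+c(x,y)$ in suitable coordinates, and the coefficient is $1$. If not, then $f=\lambda tx^2+c(x,y)$. Give $t,x,y$ the weights $0,3,2$. Each monomial of $f^{p-1}$ has weight at least $6(p-1)$, whereas $(txy)^{p-1}$ has weight $5(p-1)$.
\end{proof}

A form is {\bf non-degenerate} if no linear change of coordinates reduces the number of its variables. By a {\bf Frobenius form} we mean a form $\sum x_i^pL_i$ with the $L_i$ linear. We will quote three more results.

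\begin{theorem}[{\cite[1.2]{extremal}}]\label{forms}
The projective equivalence classes of non-degenerate Frobenius forms in $n$ variables are in bijection with the partitions of $n$. Only the class of $\sum x_i^{p+1}$ has an isolated singularity.
\end{theorem}

\begin{theorem}\label{surfaces}
Let $Y$ be a normal projective Gorenstein surface with $-K_Y$ ample.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \cite[2.2]{HW} Either $Y$ has at worst rational double points, or $Y$ is obtained by contracting the negative section of a $\PP^1$-bundle over an elliptic curve.
\item \cite[Theorem A]{KT} In the first case, $Y$ is Frobenius split if $K_Y^2\geq5$, or if $K_Y^2=4$ and $p>2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[1.2]{BrSch}, \cite{EH}}]\label{projection}
A non-normal del Pezzo variety $X\subset\PP^r$ of degree $\delta\geq4$ is the birational projection of a variety $\widetilde X\subset\PP^{r+1}$ of minimal degree from a point $o\notin\widetilde X$. The variety $\widetilde X$ is arithmetically Cohen--Macaulay, and it is a cone, a smooth rational normal scroll, or the Veronese surface in $\PP^5$.
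\end{theorem}

\section{$F$-purity of Cubics and Nodal Plane Sections}

Every cubic hypersurface is either non-degenerate or a cone over a non-degenerate one. Forms in at most three variables are covered by Lemma \ref{curves}, so the next theorem settles the problem for cubics.

\begin{theorem}\label{cubic}
Let $X\subset\PP^{n-1}$ be defined by a non-degenerate cubic form $f$ in $n\geq4$ variables. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is not Frobenius split.
\item No plane section of $X$ is a curve with a node.
\item Either $p=2$ and $f$ is a Frobenius form, or $p=3$, $n=4$ and $f=x^2t+xy^2+z^3$ in suitable coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{fedder} shows that (3) implies (1). Indeed, for $p=3$ we have $f^2\equiv x^2(xt+y^2)^2\equiv0$ modulo $\m^{[3]}$. Theorem \ref{fedder} and Lemma \ref{curves} show that (1) implies (2).

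Assume (2). A quadratic form that is not the square of a linear form restricts, on some two-dimensional subspace, to a product of two independent linear forms. Here zero counts as a square. We deduce:
\begin{quote}
$(*)$ If the local equation of $X$ at a point $P$ has no linear term on a linear space through $P$, then its quadratic term on that space is a square.
\end{quote}

Suppose first that $X$ has a singular point. Taking it as a coordinate point, we write $f=tq+c$, where $q$ and $c$ do not involve $t$. The form $q$ is a square by $(*)$, and it is non-zero because $f$ is non-degenerate. So
\[f=tx^2+c(x,z_1,\dots,z_{n-2}).\]
In the chart $x=1$, the hypersurface is the graph $t=-\varphi(z)$ of $\varphi(z)=c(1,z)$. Apply $(*)$ to the tangent hyperplane at the point over $a\in k^{n-2}$. We find that the part of $\varphi(a+v)$ that is quadratic in $v$ is a square, for every $a$.

If $p=2$, this says that $\partial_i\partial_j\varphi=0$ for $i\neq j$. So $\varphi$ contains no square-free monomial of degree two or three, and $f$ is a Frobenius form.

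If $p$ is odd, it says that the Hessian matrix $H(a)$ of $\varphi$ always has rank at most one. The map $a\mapsto H(a)$ is affine-linear, and the average of two linearly independent symmetric matrices of rank one has rank two. Hence all the $H(a)$ are multiples of one matrix of rank one. After a linear change of the $z_i$, we have $\partial_i\partial_j\varphi=0$ unless $i=j=1$. The only monomials that can appear in $\varphi$ are then $1$, $z_i$, $z_1^2$, $z_1^3$ and, when $p=3$, the other cubes $z_i^3$. Absorbing the constant and linear terms into $t$, we get
\[f=tx^2+\alpha xz_1^2+\ell^3,\]
where $\ell$ is a linear form in the $z_i$, and $\ell$ is a multiple of $z_1$ unless $p=3$. Non-degeneracy in $n\geq4$ variables now forces $n=4$, $\alpha\neq0$ and $\ell\notin kz_1$. So $p=3$ and $f$ has the stated form.

Next suppose that $X$ is a smooth surface. It contains two skew lines, say $x=y=0$ and $z=w=0$. Write
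\[f\equiv xQ_1(z,w)+yQ_2(z,w)\mod\langle x,y\rangle^2.\]
The planes through the first line are given by $(x,y)=(\lambda u,\mu u)$. On such a plane $f=uQ$, where $Q$ restricts to $\lambda Q_1+\mu Q_2$ on the line $u=0$. A simple root of this binary form would be a node of the plane section. So every $\lambda Q_1+\mu Q_2$ is a square. Since $X$ is smooth, $Q_1$ and $Q_2$ have no common root, so they are the squares of independent linear forms. For odd $p$ the form $Q_1-Q_2$ is then not a square, a contradiction. For $p=2$ we conclude that $xzw$ and $yzw$ do not appear in $f$. The second line excludes $xyz$ and $xyw$ in the same way, so $f$ is a Frobenius form.

Finally, suppose that $X$ is smooth of higher dimension. A general surface section is smooth and satisfies (2). Hence $p=2$, and the restriction of $f$ to a general four-dimensional subspace lies in $\m^{[2]}$. This closed condition then holds on all such subspaces, including the coordinate ones. So $f$ has no square-free monomial.
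\end{proof}

There are finitely many singular plane cubics and finitely many supersingular ones, up to projective equivalence. Together with Theorem \ref{forms}, this gives the following.

\begin{corollary}
For every $n$ and $p$, there are finitely many non-Frobenius split cubic hypersurfaces in $\PP^{n-1}$ up to projective equivalence.
\end{corollary}

\begin{remark}\label{triangle}
In \cite[\S5]{cubics} it is shown that a non-Frobenius split cubic surface of characteristic two contains no triangle, and that the converse holds for smooth surfaces. The converse fails for singular ones. The surface $x^2t+xy^2+z^3+xyz=0$ is Frobenius split because of the term $xyz$. Its only line is $x=z=0$, since the graph $t=y^2+z^3+yz$ contains none.
\end{remark}

\section{Classification of Non-Frobenius Split del Pezzo Varieties}

For $\delta\geq3$, let $W_\delta=\Proj R_\delta$, where
\[R_\delta=k[\,us^2,\ ut^2,\ vs^{\delta-2},\ vs^{\delta-3}t,\ \dots,\ vt^{\delta-2}\,]\]
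and each generator has degree one. In characteristic two, $W_3$ is the non-normal surface $x_1^2x_3+x_2^2x_4=0$ in the list of \cite{cubics}.

\begin{theorem}\label{main}
Let $X$ be a del Pezzo variety of dimension $N\geq2$ and degree $\delta$ that is not a cone. Then $X$ fails to be Frobenius split if and only if, in suitable coordinates, it appears in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
\delta&p&X\\\hline
1&2&y^2+a_3y=x^3+a_2x^2+a_4x+a_6\ \text{ with }a_3,a_4,a_6\in\m^{[2]}\\
1&3&y^2=x^3+a_4x+a_6\ \text{ with }a_4,a_6\in\m^{[3]}\\
1&5&y^2=x^3+a_6\ \text{ with $a_6$ a Frobenius form}\\\hline
2&2&w^2+\ell^2w=g\ \text{ with $\ell$ linear and }g\in\m^{[2]}\\
2&3&w^2=g\ \text{ with $g$ a Frobenius form}\\\hline
3&2&f=0\ \text{ with $f$ a Frobenius form}\\
3&3&x^2t+xy^2+z^3=0\ \text{ in }\PP^3\\\hline
4&2&\text{the threefold }T:\ xy+z^2=xa+yb+c^2=0\ \text{ in }\PP^5,\\
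&&\text{or its section by one of }\ c=0,\ \ b=0,\ \ c=a,\ \ b=z\\\hline
\geq5&2&W_\delta
\end{array}
\]
The varieties listed for $\delta\geq4$ are all del Pezzo varieties, and no two are isomorphic.
\end{theorem}

\begin{corollary}\label{finite}
Fix $N$, $\delta$ and $p$, with $(\delta,p)$ different from $(1,2)$, $(1,3)$ and $(2,2)$. Up to isomorphism there are finitely many non-Frobenius split del Pezzo varieties of dimension $N$ and degree $\delta$. For $p\geq7$, each is a supersingular or cuspidal curve, or an iterated cone over one.
\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{forms} it remains to count the polarized curves allowed by Lemma \ref{curves}. There are finitely many supersingular curves, and translations act transitively on their line bundles of degree $\delta$. On the cuspidal curve these line bundles form an affine line, on which the automorphisms in $\mathbb G_m$ have two orbits.
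\end{proof}

The three exceptions are necessary. For $N=2$, the equations in those rows depend on $19$, $11$ and $18$ parameters, while the groups of admissible coordinate changes have dimensions $14$, $8$ and $16$.

The rest of this section proves Theorem \ref{main}. The case $\delta=3$ is Theorem \ref{cubic}.

\subsection{Degrees one and two}
For $p=2$, Fedder's criterion says that $X$ is not Frobenius split exactly when its equation lies in $\m^{[2]}$. In degree one this means $a_1=0$ and $a_3,a_4,a_6\in\m^{[2]}$. In degree two it means that $q$ is a square and $g\in\m^{[2]}$.

Let $p$ be odd and put $r=(p-1)/2$. Completing the square brings the equation to the form $y^2=G$ or $w^2=G$. By the binomial expansion, $X$ is not Frobenius split if and only if
\begin{equation}\label{half}
G^r\in\m^{[p]}.
\end{equation}
For $p=3$ this reads $G\in\m^{[3]}$, which gives the two rows of the table. For $p\geq5$ and $\delta=1$ we may assume $G=x^3+ax+b$. If $p=5$, then
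\[G^2=x^6+2ax^4+2bx^3+(ax+b)^2,\]
so \eqref{half} holds if and only if $a,b\in\m^{[5]}$. As $a$ has degree four, this means that $a=0$ and $b$ is a Frobenius form. The next two lemmas show that in all other cases \eqref{half} forces $X$ to be a cone.

\begin{lemma}
Let $p\geq5$. A non-zero quartic form $g$ with $g^r\in\m^{[p]}$ can be written in two variables.
\end{lemma}

\begin{proof}
Let $B$ be the divisor of $g$. No line meets $B$ at a point with multiplicity exactly two. Otherwise $g$ would restrict to $s^2(t^2+\alpha st+\beta s^2)$, whose $r$-th power contains $(st)^{p-1}$. In particular $B$ has no point of multiplicity two, and so no component of multiplicity two.

We claim that each component $Y$ of $B$ is a hyperplane. This is clear if its multiplicity is at least three, so suppose it is one. Near a general point $P$, choose affine coordinates $z_0,z_1,\dots$ such that $z_1,z_2,\dots$ are local coordinates on $Y$, and let $\varphi=z_0|_Y$. At all nearby points the tangent lines have contact at least three, so all second partial derivatives of $\varphi$ vanish identically. The Taylor series of $\varphi$ at $P$ therefore has no terms of degrees $2,\dots,p-1$. Each tangent line at $P$ then has contact at least $p>4$, and so lies in $B$. Thus $Y$ equals its tangent hyperplane.

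Now $g=\ell_1\ell_2\ell_3\ell_4$. Suppose that $\ell_1,\ell_2,\ell_3$ are independent. For $i<j\leq3$, a general point of $\ell_i=\ell_j=0$ must have multiplicity at least three, so $\ell_4$ lies in the span of $\ell_i$ and $\ell_j$. These three spans meet only in zero, a contradiction.
\end{proof}

\begin{lemma}
Let $p\geq7$, and let $a,b$ be forms of degrees four and six in $t_1,\dots,t_N$. If $G=x^3+ax+b$ satisfies \eqref{half}, then $a$ and $b$ are scalar multiples of powers of one linear form.
\end{lemma}

\begin{proof}
The coefficient of $x^{p-1}$ in $G^r$ is $H(a,b)$, where $H(A,B)$ is the Hasse invariant. The polynomial $H$ is non-zero, and it is homogeneous of degree $p-1$ when $A,B$ have degrees $4,6$. So $H(a,b)$ has degree less than $p$, and \eqref{half} forces $H(a,b)=0$. Up to a scalar, $H$ is a product of factors $A$, $B$ and $A^3-\gamma B^2$ with $\gamma\neq0$. One of these vanishes at $(a,b)$. By unique factorization, $G$ is one of
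\[x^3+h,\qquad x^3+hx,\qquad x^3+\alpha h^2x+\beta h^3\quad(\alpha\beta\neq0),\]
where $h$ is a form of degree $e=6$, $4$ or $2$, respectively. We must show that $h$ is zero or a power of a linear form.

If it is neither, its zero set is not linear. So $h$ restricts on some line to a non-zero binary form divisible by $st$. Let $s^it^{e-i}$ be its monomial with $i$ smallest, so that $0<i<e$. Substitute $(\varepsilon^{e-i}s,\varepsilon^{-i}t)$ for $(s,t)$ and specialize to $\varepsilon=0$. Condition \eqref{half} is preserved, so we may assume $h=s^it^{e-i}$. In each case we exhibit a monomial of $G^r$ with all exponents less than $p$.

If $e=6$, take $x^{3(r-j)}h^j$ with $j=\lceil(p-1)/6\rceil$. Then $3(r-j)\leq p-1$. Also $5j\leq p-1$, since $j=1$ for $p=7$ and $j\leq(p+1)/6$ for $p\geq11$.

If $e=4$, take $x^{3r-2j}h^j$ with $j=\lceil(p-1)/4\rceil$. Then $3r-2j\leq p-1$ and $3j\leq3(p+1)/4\leq p-1$. In both cases the coefficient is $\binom rj\neq0$.

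If $e=2$, then $G=\Gamma(x,st)$ for a binary cubic $\Gamma(U,V)$ that is not a cube. In suitable coordinates $\Gamma$ is $U'^2V'$ or $U'^2V'+U'V'^2$, so $\Gamma^r$ contains $U'^{\,p-1}V'^{\,r}$. Hence $\Gamma^r\notin\langle U^p,V^p\rangle$, and $G^r$ contains some $x^j(st)^l$ with $j,l<p$.
\end{proof}

\subsection{Degree four in characteristic two}
A Gorenstein ideal of codimension two is a complete intersection, so $X$ is cut out by a pencil of quadrics $\langle q_1,q_2\rangle$ in $N+3$ variables. No member of the pencil is a product of linear forms, because $X$ is integral and spans its ambient space. Since $p=2$, the ring $S/\m^{[2]}$ is the exterior algebra on $S_1$, and the quadrics in $\m^{[2]}$ are the squares. So the images $\omega_1,\omega_2$ of $q_1,q_2$ are independent. By Theorem \ref{fedder}, $X$ is not Frobenius split if and only if $\omega_1\omega_2=0$. This holds for $T$ and its four sections.

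Conversely, assume $\omega_1\omega_2=0$. We first show that some non-zero combination of $\omega_1$ and $\omega_2$ is a product of two linear forms. Choose a basis $x_i,y_i,z_j$ of $S_1$ with $\omega_1=x_1y_1+\dots+x_my_m$. We may assume $m\geq2$. Give the $x_i$ and $z_j$ independent multidegrees, and set $\deg y_i=-\deg x_i$. The kernel of multiplication by $\omega_1$ on $\bigwedge^2S_1$ is then multigraded. In multidegree zero,
\[\omega_1\sum_i c_ix_iy_i=\sum_{i<j}(c_i+c_j)\,x_iy_ix_jy_j,\]
so the kernel there is $k\omega_1$. Every other graded piece is spanned by one monomial, which is killed only if it involves $x_i$ or $y_i$ for every $i$. Therefore $m=2$, and $\omega_2$ involves only $x_1,y_1,x_2,y_2$. The Pfaffian vanishes on some member of this pencil of $4\times4$ alternating forms, and that member is a product.

We may thus assume $q_1=xy+z^2$, where $x,y,z$ are independent because $q_1$ is irreducible. The annihilator of $xy$ in the exterior algebra is $\langle x,y\rangle$. Hence
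\[q_1=xy+z^2,\qquad q_2=xa+yb+c^2\]
for some linear forms $a,b,c$. As $X$ is not a cone, the six forms span $S_1$. If they are independent, then $X=T$.

Otherwise $N=2$, and there is exactly one linear relation among $a,b,c$ modulo the span $E$ of $x,y,z$. We may apply any element of $GL_2$ to $(a,b)$, with the dual change on $(x,y)$. This preserves $E$, and it preserves the shape of $q_1$ after we rescale $q_1$ and change $z$.

If the relation does not involve $c$, we arrange that $b\in E$. Absorbing the terms $xy$ and $y^2$ into $xa$ and $c^2$ gives $q_2=xa+\beta yz+c^2$. After scaling, $\beta$ is $0$ or $1$. These are the sections $b=0$ and $b=z$.

If the relation involves $c$, we arrange that $c\equiv\epsilon a$ modulo $E$, with $\epsilon\in\{0,1\}$. Modulo $q_1$, the square of an element of $E$ is a quadratic form in $x,y$. So we may assume
\[q_2=xa+yb+\epsilon a^2+\lambda x^2+y\,\ell(x,y).\]
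Choose $\mu$ with $\mu+\epsilon\mu^2=\lambda$, and take $a+\mu x$ and $b+\ell$ as the new $a$ and $b$. Then $q_2=xa+yb+\epsilon a^2$. These are the sections $c=0$ and $c=a$.

On each of the five complete intersections, $x$ is a regular element and the open set $x\neq0$ is smooth and irreducible. So all five are integral. The section $c=0$ is $W_4$, with normalization $\PP^1\times\PP^1$. The section $b=0$ has normalization $\PP^2$, by $(x,y,z,a,c)=(u^2,v^2,uv,w^2,uw)$. The sections $c=a$ and $b=z$ each have one singular point, with local equations
\[z^2+x^2a+xa^2\qquad\text{and}\qquad z^2+y^2z+yc^2.\]
These are the rational double points $D_4^0$ and $D_5^0$ of \cite{Artin}. So the four surfaces are distinct.

\subsection{The remaining cases}
From now on $\delta\geq4$ and $(\delta,p)\neq(4,2)$. The following three lemmas finish the proof of Theorem \ref{main}.

\begin{lemma}
The surface $W_\delta$ is a del Pezzo variety of degree $\delta$. It is not Frobenius split when $p=2$.
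\end{lemma}

\begin{proof}
Put $e=ust$. The ring $\widetilde R=R_\delta[e]$ is the coordinate ring of the scroll $S(2,\delta-2)$. It is Cohen--Macaulay, with Hilbert series $(1+(\delta-1)z)/(1-z)^3$. Every monomial of $\widetilde R$ that involves $v$ lies in $R_\delta$, so $\widetilde R/R_\delta$ is the free $k[us^2,ut^2]$-module on $e$. This module has depth two. Hence $R_\delta$ is Cohen--Macaulay, with Hilbert series $(1+(\delta-2)z+z^2)/(1-z)^3$. A Cohen--Macaulay graded domain with symmetric numerator is Gorenstein \cite[4.4]{Stanley}.

Write $e=\alpha/\beta$ with $\alpha,\beta\in R_\delta$, and note that $e^2\in R_\delta$. If $p=2$ and $\phi$ were a Frobenius splitting of $R_\delta$, then $\alpha=\phi(\alpha^2)=\phi(\beta^2e^2)=\beta\phi(e^2)$. This would put $e$ in $R_\delta$, which is false.
\end{proof}

\begin{lemma}
If $X$ is normal of dimension $N\geq2$ and is not Frobenius split, then it is a cone.
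\end{lemma}

\begin{proof}
By Bertini's theorem, there is a dense open set $\mathcal U$ of linear spaces $\Lambda$ of codimension $N-2$ for which $Y=X\cap\Lambda$ is a normal del Pezzo surface with singular locus $\Lambda\cap\Sing X$. No such $Y$ is Frobenius split. By Theorem \ref{surfaces}, $Y$ is obtained by contracting a section $E$ of an elliptic ruled surface $\widetilde Y$. Adjunction shows that $K_Y$ pulls back to $K_{\widetilde Y}+E$, so the rulings have anticanonical degree one. Thus $Y$ is a union of lines through its unique singular point.

Fix one member of $\mathcal U$, and let $P\in\Sing X$ be that point. Whenever $\Lambda\in\mathcal U$ contains $P$, the surface $X\cap\Lambda$ is singular at $P$, and so is a union of lines through $P$. The pairs $(Q,\Lambda)$ with $Q\in X\setminus\{P\}$ and $P,Q\in\Lambda$ form a Grassmann bundle over $X\setminus\{P\}$. Those with $\Lambda\in\mathcal U$ form a non-empty open subset, which dominates $X$. So the line $PQ$ lies on $X$ for general $Q\in X$, and $X$ is a cone.
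\end{proof}

\begin{lemma}
Suppose that $X$ has dimension $N\geq2$ and is not normal, not a cone, and not Frobenius split. Then $p=2$ and $X\cong W_\delta$.
\end{lemma}

\begin{proof}
Let $\pi\colon\widetilde X\to X$ be the projection from $o$ given by Theorem \ref{projection}. The image of a cone would be a cone, so $\widetilde X$ is a smooth scroll or the Veronese surface. Consider the closed set
\[D=\{P\in\widetilde X\ :\ o\text{ lies in the embedded tangent space to }\widetilde X\text{ at }P\}.\]
We claim that $\dim D\geq N-1$. Since $X$ is Cohen--Macaulay and not normal, it is singular in codimension one. So a general curve section $C$ is singular. It is not Frobenius split, so it has a cusp by Lemma \ref{curves}. Its preimage $\widetilde C$ is a one-dimensional linear section of $\widetilde X$, hence a Cohen--Macaulay curve of degree $\delta$ spanning $\PP^\delta$. It is integral, because $\pi$ is finite and is an isomorphism over the generic point of $C$. So $\widetilde C$ is a rational normal curve, and $\widetilde C\to C$ is the normalization. This map ramifies over the cusp, which means that the tangent line there passes through $o$. Thus $\pi(D)$ meets a general curve section, and the claim follows.

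Suppose that $\widetilde X$ is the Veronese surface, so that $\delta=4$ and $p$ is odd. Regard $o$ as a linear functional on quadratic forms in $x_1,x_2,x_3$. It kills every form that is singular at a point of $D$. We may assume that $[1:0:0]$ and $[0:1:0]$ lie in $D$, and then $o$ is the coefficient of $x_1x_2$. A third point of $D$ is either $[\alpha:\beta:1]$, or $[\alpha:\beta:0]$ with $\alpha\beta\neq0$. The form $(x_1-\alpha x_3)(x_2-\beta x_3)$, respectively $(\beta x_1-\alpha x_2)^2$, is singular there and is not killed by $o$. This is a contradiction.

So $\widetilde X$ is a scroll $S(d_1,\dots,d_N)$, with $1\leq d_1\leq\dots\leq d_N$ and $\sum d_i=\delta$. Put $\gamma_i(\tau)=(1,\tau,\dots,\tau^{d_i})\in V_i=k^{d_i+1}$. Away from one ruling, the points of $\widetilde X$ are the classes of the vectors $\sum\lambda_i\gamma_i(\tau)$ in $\bigoplus V_i$. The tangent space at such a point is spanned by the $\gamma_i(\tau)$ and by $\sum\lambda_i\gamma_i'(\tau)$. Write $o=\sum o_i$ with $o_i\in V_i$. At a point of $D$ we have
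\[o_i=\mu_i\gamma_i(\tau)+\kappa\lambda_i\gamma_i'(\tau)\qquad\text{for all }i,\]
where $\kappa\neq0$ because $o\notin\widetilde X$. The vectors $\gamma_i(\tau)$ and $\gamma_i'(\tau)$ are independent, so $\tau$ determines $[\lambda_1:\dots:\lambda_N]$. The omitted ruling was arbitrary, so $D$ meets each ruling at most once. By the claim, $N=2$ and $D$ meets infinitely many rulings.

Each $o_i$ therefore lies in the span of $\gamma_i(\tau)$ and $\gamma_i'(\tau)$ for infinitely many $\tau$. If $d_i\geq3$, two such spans meet only in zero, by Hermite interpolation, so $o_i=0$. If $d_i=2$ and $o_i=(\alpha_0,\alpha_1,\alpha_2)$, the condition is $\alpha_0\tau^2-2\alpha_1\tau+\alpha_2=0$. So either $o_i=0$, or $p=2$ and $o_i$ is a multiple of $(0,1,0)$.

If $d_1=1$, then $d_2\geq3$, and $o$ lies on the line $\PP(V_1)\subset\widetilde X$, which is impossible. Since $o\neq0$, it follows that $d_1=2$ and $p=2$. Then $\delta\geq5$, so $d_2\geq3$ and $o=(0,1,0)\in V_1$. Projection from this point deletes the coordinate $ust$ of $S(2,\delta-2)$, and the image is $W_\delta$.
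\end{proof}

\section{Frobenius Splitting and Hypersurfaces of Higher Degree}

By Theorems \ref{main} and \ref{forms}, when $(\delta,p)$ is $(3,2)$, $(2,3)$ or $(1,5)$ there is exactly one smooth non-Frobenius split del Pezzo variety in each dimension $N\geq2$. In all three cases it is a weighted Fermat hypersurface of degree $p+1$ and index $N-1$. These are cases of equality in the following theorem.

\begin{theorem}\label{rigid}
Let $S=k[x_0,\dots,x_{N+1}]$, with $\deg x_i=w_i>0$. Fix a degree $d$ prime to $p$, and put $\iota=\sum w_i-d$. Suppose that $f\in S_d$ has an isolated singularity and that $S/\langle f\rangle$ is not $F$-pure. Then
\[\iota\,(p+1)\leq(N-1)\,d.\]
If equality holds, there are only finitely many such $f$ up to graded automorphisms of $S$.
\end{theorem}

The inequality is known. It comes from the Jacobian argument of Bhatt and Singh \cite{BhattSingh} and is recorded in \cite[\S1]{Yoshikawa}. We repeat the argument because the finiteness statement rests on its case of equality.

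\begin{proof}
Put $W=\sum w_i$. Let $\nu\leq p-2$ be the largest integer with $f^\nu\notin\m^{[p]}$. Let $I=(\m^{[p]}:f^\nu)$, and let $J$ be the ideal of the partial derivatives of $f$. The ideal $\m^{[p]}$ is stable under differentiation and contains $f^{\nu+1}$, so $J\subseteq I$.

By duality in $S/\m^{[p]}$, the top non-zero degree of $S/I$ is $(p-1)W-\nu d$. By Euler's formula $f\in J$, so $J$ is $\m$-primary. Thus $S/J$ is a complete intersection, with socle in degree $(N+2)d-2W$. Therefore
\[(p-1)W-(p-2)d\ \leq\ (p-1)W-\nu d\ \leq\ (N+2)d-2W,\]
which rearranges to the stated inequality. If equality holds, then $\nu=p-2$ and the surjection $S/J\to S/I$ is non-zero on the socle. Hence $I=J$.

Let $Z\subset S_d$ be the closed subscheme defined by $h^{p-1}\equiv0$ modulo $\m^{[p]}$. Its tangent space at $f$ is
\[\{h\in S_d\ :\ f^{p-2}h\in\m^{[p]}\}=I_d=J_d.\]
The group $\mathcal G$ of graded automorphisms of $S$ is open in $\bigoplus_i S_{w_i}$, and it preserves $Z$. The differential of the orbit map of $f$ has image $J_d$. So
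\[\dim J_d\ \leq\ \dim\mathcal Gf\ \leq\ \dim_fZ\ \leq\ \dim J_d.\]
It follows that the closure of $\mathcal Gf$ is an irreducible component of $Z$. Distinct orbits have distinct closures, and $Z$ has finitely many components.
\end{proof}

\begin{corollary}
Each of the following classes contains a finite, non-zero number of non-Frobenius split varieties, up to isomorphism:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item smooth hypersurfaces of degree $(p+1)/2$ in $\PP^{p-3}$, for any $p\geq7$;
\item smooth sextic double solids, for $p=11$;
\item smooth quartic fourfolds, for $p=5$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case equality holds in Theorem \ref{rigid}, so we need only give examples. A sum of $m$ elements whose squares lie in $\m^{[p]}$ has its $(m+1)$-st power in $\m^{[p]}$. This applies to the Fermat hypersurface in (1), to the Fermat branch divisor in (2), and to the sum of three copies of $x(x^3+y^3)$ in separate variables in (3).
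\end{proof}

For $p=7$, the first class consists of the quartic threefolds. Seven and eleven are the largest characteristics in which smooth quartic threefolds and sextic double solids, respectively, can fail to be Frobenius split; see also \cite{Tanaka}. Unlike for cubics, finiteness cannot be improved to uniqueness.

\begin{example}
Let $p=7$ and $f=\sum x_i^3x_{i+1}$, with $i\in\mathbb Z/5$. This quartic threefold is smooth, because $7$ does not divide $3^5+1$. A monomial of $f^6$ has exponents $3e_i+e_{i-1}$, where $\sum e_i=6$. If all exponents were at most six, then each $e_i$ would be at most two, and $e_i=2$ would force $e_{i-1}=0$. That gives $\sum e_i\leq5$. So the threefold is not Frobenius split. It is not the Fermat quartic, because no non-zero combination of the partial derivatives $3x_i^2x_{i+1}+x_{i-1}^3$ is a cube.
\end{example}

\end{document}
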